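\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Bis}{\mathsf{Bis}}
\DeclareMathOperator{\Par}{Par}
\newcommand*{\Top}{\mathsf{Top}}
\newcommand*{\Conv}{\mathsf{Conv}}
\newcommand*{\Zak}{\curvearrowright}
\newcommand*{\pto}{\rightharpoonup}
\newcommand*{\Grd}{\mathcal G}
\newcommand*{\GrdH}{\mathcal H}
\newcommand*{\src}{\mathrm s}
\newcommand*{\rg}{\mathrm r}
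\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\cl}[1]{\overline{#1}}
\newcommand*{\hull}[1]{\langle #1\rangle}
\newcommand*{\up}{{\uparrow}}

\begin{document}
\title{Topological inverse semigroup actions as groupoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivalence between inverse semigroup actions and groupoid actions from discrete to arbitrary topological inverse semigroups. The groupoid involved need not be étale, and in general it carries only a convergence structure. Its construction is left adjoint to taking bisections on the category of all convergence groupoids. We also give a necessary and sufficient condition for a topological groupoid with the same actions to exist. Under a mild assumption on the idempotents, it says that elements near an idempotent are approximately restrictions of elements near the unit. This fails already for a compact inverse semigroup of dimension one.
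\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Buss, Exel and Meyer~\cite{BEM} attach to a discrete inverse semigroup~\(S\) an étale groupoid \(\Gr(S)\) with the same actions on topological spaces, and they prove that \(\Gr\) is left adjoint to the bisection functor~\(\Bis\). There are related correspondences for pseudogroups \cite{Resende,LawsonLenz} and their sheaves~\cite{Tesolin}, and Ko and Meyer~\cite{KoMeyer} encode the actions of any diagram of étale groupoid correspondences by a groupoid. The very general adjunction of Cockett and Garner~\cite{CockettGarner} allows arbitrary internal categories on one side. But its semigroups carry no topology, and its left adjoint has only source-étale values. Thus these theories do not contain the continuous actions of a non-discrete group. For Lie groups acting on a fixed manifold and global bisections, there is an adjunction due to Schmeding and Wockel~\cite{SchmedingWockel}.

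Here we treat continuous actions of an arbitrary topological inverse semigroup~\(S\). In the discrete case, one has to admit non-Hausdorff spaces. We have to go one step further and admit convergence spaces. We construct a convergence groupoid \(\Gr(S)\) whose category of continuous actions is isomorphic to that of~\(S\) (Theorem~\ref{the:actions}). It gives a left adjoint to~\(\Bis\) on the category of all convergence groupoids with algebraic morphisms, which contains all topological groupoids (Theorem~\ref{the:adjoint}). These results need no assumption on~\(S\), and they contain the two theorems of~\cite{BEM} mentioned above. Once the category of spaces is chosen correctly, their proofs follow the pattern of~\cite{BEM}.

The harder question is whether some \emph{topological} groupoid has the same actions on topological spaces as~\(S\). The answer is no for the circle group with a zero and a new unit adjoined. On the other hand, it may be yes even though \(\Gr(S)\) is not topological. In Section~\ref{sec:models}, we show for arbitrary~\(S\) that such a groupoid exists if and only if \(S\) has a terminal action on a topological space and this action satisfies a certain finiteness condition. The terminal action always exists if the idempotent semilattice is locally quasi-compact.

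In Section~\ref{sec:soft}, we turn this criterion into a simple condition on the multiplication of~\(S\). For idempotents \(h\) and~\(e\), write \(h\ll e\) if all idempotents near~\(e\) dominate~\(h\). Assume that each idempotent~\(e\) is a limit of idempotents \(h\ll e\). Then a topological groupoid with the same actions exists if and only if
\[
\{s\in S : sh\in\cl{Nh}\}
\]
is a neighbourhood of~\(e\) whenever \(h\ll e\) and \(N\) is a neighbourhood of~\(1\) (Theorem~\ref{the:soft}). This requires neither compactness, countability nor separation assumptions. Examples show that both implications fail without the assumption on the idempotents.

\section{The terminal action of a topological inverse semigroup}
\label{sec:terminal}

All inverse semigroups have a zero and a unit, which homomorphisms must preserve. If they are missing, they may be adjoined as isolated points. We impose no separation axioms. A topological space is \emph{locally quasi-compact} if each point has a basis of quasi-compact neighbourhoods.

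\subsection{Convergence spaces}

We need two standard facts about convergence spaces (see~\cite{DoleckiMynard} for the general theory). We include the short proofs.

\begin{definition}
A \emph{convergence space} is a set~\(X\) with a relation \(\mathfrak F\to x\) between proper filters on~\(X\) and points of~\(X\), such that the principal ultrafilter at~\(x\) converges to~\(x\), and \(\mathfrak F\to x\) implies \(\mathfrak F'\to x\) for all \(\mathfrak F'\supseteq\mathfrak F\). A map is \emph{continuous} if it preserves convergence. A subset is \emph{open} if it belongs to each filter that converges to one of its points.
\end{definition}

A filter on a subspace, product or fibre product converges if its images under the canonical maps do. Topological spaces form a full subcategory~\(\Top\) of the category~\(\Conv\) of convergence spaces, closed under these constructions.

A partial map \(X\pto Y\) is called \emph{continuous} if its domain is open and it is continuous there. Such maps are closed under composition. Let \(\Par(X,Y)\) be the set of them. We let a filter~\(\Phi\) converge to~\(f\) in \(\Par(X,Y)\) if, whenever \(\mathfrak F\to x\) and \(f(x)\) exists, the filter \(\Phi\times\mathfrak F\) contains the domain of the evaluation map and its image converges to~\(f(x)\).

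\begin{lemma}
\label{lem:exp}
A map \(Z\to\Par(X,Y)\) is continuous if and only if the associated partial map \(Z\times X\pto Y\) is continuous.
\end{lemma}

\begin{proof}
A filter converges to \((z,x)\) if and only if it contains \(\mathfrak Z\times\mathfrak F\) for some filters \(\mathfrak Z\to z\) and \(\mathfrak F\to x\). So continuity on \(Z\times X\) may be tested on product filters, where it is the definition of convergence in \(\Par(X,Y)\).
\end{proof}

We call a continuous surjection \(q\colon D\to Y\) \emph{final} if each filter that converges to a point \(y\in Y\) contains \(q(\mathfrak D)\) for a filter~\(\mathfrak D\) that converges to a point of~\(q^{-1}(y)\). Then a map~\(f\) out of~\(Y\) is continuous if and only if \(f\circ q\) is. Composites of final maps are final.

\begin{lemma}
\label{lem:final}
If \(q\colon D\to Y\) is final and \(p\colon Z\to Y\) is continuous, then the projection \(D\times_YZ\to Z\) is final.
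\end{lemma}

\begin{proof}
Let \(\mathfrak Z\to z\). Choose \(\mathfrak D\to d\) with \(q(d)=p(z)\) and \(q(\mathfrak D)\subseteq p(\mathfrak Z)\). For \(A\in\mathfrak D\) and \(C\in\mathfrak Z\), the image of \(A\times_YC\) in~\(Z\) is \(C\cap p^{-1}(q(A))\in\mathfrak Z\). Hence the sets \(A\times_YC\) generate a proper filter, which converges to \((d,z)\) and has image~\(\mathfrak Z\).
\end{proof}

\subsection{The character space}

A \emph{convergence inverse semigroup} is an inverse semigroup~\(S\) with a convergence structure for which the product and the involution are continuous. It is a \emph{topological inverse semigroup} if this structure is a topology. Its idempotents form a subspace \(E\subseteq S\).

\begin{definition}
An \emph{action} of~\(S\) on a set~\(X\) is a homomorphism to the inverse semigroup of partial bijections of~\(X\). An action on a convergence space is \emph{continuous} if the partial map \(S\times X\pto X\), \((s,x)\mapsto s\cdot x\), is continuous; in particular, its domain~\(D_X\) must be open. A map \(f\colon X\to Y\) is \emph{equivariant} if \(s\cdot x\) exists exactly when \(s\cdot f(x)\) does, and \(f(s\cdot x)=s\cdot f(x)\) in that case.
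\end{definition}

Continuous actions and continuous equivariant maps form a category~\(\Conv^S\). The actions on topological spaces form a full subcategory~\(\Top^S\). For \(P\subseteq S\) and \(A\subseteq X\), we let \(P\cdot A\) be the set of all \(p\cdot a\) with \(p\in P\), \(a\in A\) that exist.

\begin{definition}
A \emph{character} of~\(E\) is an open subset \(\varphi\subseteq E\) with \(1\in\varphi\) and \(0\notin\varphi\), such that \(ef\in\varphi\) if and only if \(e\in\varphi\) and \(f\in\varphi\). We view open subsets as partial maps to a point and let \(\hat E\subseteq\Par(E,\mathrm{pt})\) be the subspace of characters.
\end{definition}

By Lemma~\ref{lem:exp}, a map \(\chi\colon X\to\hat E\) is continuous if and only if \(\{(e,x):e\in\chi(x)\}\) is open in \(E\times X\). As in the discrete case, \(S\) acts on~\(\hat E\) by
\[
s\cdot\varphi\defeq\{e\in E:s^*es\in\varphi\}\qquad\text{if }s^*s\in\varphi.
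\]

\begin{theorem}
\label{the:terminal}
This action is continuous, and it is a terminal object of~\(\Conv^S\).
\end{theorem}

\begin{proof}
The condition \(e\in\varphi\) is open on \(E\times\hat E\). Hence \(s^*s\in\varphi\) is open on \(S\times\hat E\) and \(s^*es\in\varphi\) is open on \(E\times S\times\hat E\). This is the continuity of the action.

For a continuous action on~\(X\), let \(\chi(x)\defeq\{e\in E:e\cdot x\text{ exists}\}\). Since \(D_X\) is open, this defines a continuous map \(\chi\colon X\to\hat E\). It is equivariant because \(s\cdot x\) exists if and only if \(s^*s\in\chi(x)\), and then \(e\cdot(s\cdot x)\) exists if and only if \(s^*es\in\chi(x)\). Any equivariant map \(X\to\hat E\) equals~\(\chi\) because \(e\cdot\varphi\) exists if and only if \(e\in\varphi\).
\end{proof}

\begin{lemma}
\label{lem:lc_hatE}
If \(E\) is a locally quasi-compact topological space, then \(\hat E\) is topological and hence terminal in~\(\Top^S\).
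\end{lemma}

\begin{proof}
Let \(Z\) be the set~\(\hat E\) with the topology generated by the sets \(U_C\defeq\{\varphi:C\subseteq\varphi\}\) for quasi-compact \(C\subseteq E\). If \(\Phi\to\varphi\in U_C\) in~\(\hat E\), then each \(e\in C\) has a neighbourhood~\(V\) with \(\{\psi:V\subseteq\psi\}\in\Phi\). Finitely many of these cover~\(C\), so \(U_C\in\Phi\). Thus \(\hat E\to Z\) is continuous. If \(e\in\varphi\) and \(C\subseteq\varphi\) is a quasi-compact neighbourhood of~\(e\), then \(f\in\psi\) for all \((f,\psi)\in C\times U_C\). Thus \(Z\to\hat E\) is continuous as well.
\end{proof}

\section{The universal groupoid}
\label{sec:universal}

Let \(S\) act continuously on a convergence space~\(B\). We first form the groupoid of germs \(S\ltimes B\) without regard to convergence (see~\cite{Exel:combinatorial}). Its objects are the points of~\(B\). Its arrows are the classes \([s,b]\) of pairs \((s,b)\in D_B\), where \((s,b)\) and \((t,b)\) are identified if \(se=te\) for some \(e\in\chi(b)\). The structure maps are
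\[
\src[s,b]=b,\qquad \rg[s,b]=s\cdot b,\qquad [s,t\cdot b][t,b]=[st,b],\qquad [s,b]^{-1}=[s^*,s\cdot b],
\]
and \(1_b=[1,b]=[e,b]\) for all \(e\in\chi(b)\).

An \emph{\(S\)-set over~\(B\)} is a set~\(X\) with an action of~\(S\) and an equivariant map \(\varrho\colon X\to B\). Since idempotents fix the points of their domains, \(s\cdot x\) depends only on~\(x\) and the germ of~\(s\) at~\(\varrho(x)\). Hence
\begin{equation}
\label{eq:germ_action}
[s,\varrho(x)]\cdot x=s\cdot x
\end{equation}
defines an action of \(S\ltimes B\) with anchor map~\(\varrho\). Read from right to left, the same formula turns an action of \(S\ltimes B\) into an \(S\)-set over~\(B\). These constructions are inverse to each other and have the same equivariant maps.

We now give the arrow space the unique convergence structure for which
\[
q\colon D_B\to S\ltimes B,\qquad (s,b)\mapsto[s,b],
\]
is final, and we put \(\Gr(S)\defeq S\ltimes\hat E\). Convergence groupoids and their continuous actions are defined like topological ones, by asking all structure maps to be continuous.

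\begin{theorem}
\label{the:actions}
Let \(S\) be any convergence inverse semigroup. Then \(\Gr(S)\) is a convergence groupoid, and \eqref{eq:germ_action} defines isomorphisms of categories
\[
\Conv^S\cong\Conv^{\Gr(S)},\qquad \Top^S\cong\Top^{\Gr(S)}
\]
that preserve the underlying spaces and maps. More generally, \(S\ltimes B\) is a convergence groupoid with \(\Conv^S/B\cong\Conv^{S\ltimes B}\) for each continuous action on~\(B\).
\end{theorem}

\begin{proof}
The unit map is continuous. The source, range and inversion maps are continuous because their composites with~\(q\) are. The map \((s,t,b)\mapsto([s,t\cdot b],[t,b])\) onto the space of composable pairs is a composite of two pull-backs of~\(q\), so it is final by Lemma~\ref{lem:final}. Its composite with the multiplication is the continuous map \((s,t,b)\mapsto q(st,b)\). Thus \(S\ltimes B\) is a convergence groupoid.

Let \(X\) be a convergence space and an \(S\)-set over~\(B\) with continuous~\(\varrho\). Then \(D_X\) is open, being the preimage of~\(D_B\). The map
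\[
D_X\cong D_B\times_BX\to(S\ltimes B)\times_{\src,\varrho}X
\]
is a pull-back of~\(q\) and hence final. So the action of~\(S\) is continuous if and only if that of \(S\ltimes B\) is. This proves the last assertion. The others follow because \(\Conv^S/\hat E\cong\Conv^S\) by Theorem~\ref{the:terminal}.
\end{proof}

\begin{remark}
If \(S\) is discrete, then \(\hat E\) is the space used in~\cite{BEM}, by the proof of Lemma~\ref{lem:lc_hatE}. The map~\(q\) is continuous and open for the étale topology on the germs, hence final. So \(\Gr(S)\) is the étale groupoid of~\cite{BEM}. If \(S\) is a topological group with an isolated zero, then \(\Gr(S)\) is this group.
\end{remark}

\section{Functoriality}
\label{sec:functoriality}

\begin{definition}
A \emph{bisection} of a convergence groupoid~\(\GrdH\) is a continuous partial section \(\sigma\colon\GrdH^{(0)}\pto\GrdH^{(1)}\) of~\(\src\) such that \(\rg\circ\sigma\) is a homeomorphism between open subsets. Bisections form an inverse semigroup \(\Bis(\GrdH)\) with
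\[
(\sigma\tau)(x)=\sigma\bigl(\rg(\tau(x))\bigr)\tau(x),\qquad
\sigma^*\bigl(\rg(\sigma(x))\bigr)=\sigma(x)^{-1}.
\]
A filter~\(\Phi\) converges to~\(\sigma\) in \(\Bis(\GrdH)\) if \(\Phi\to\sigma\) and \(\Phi^*\to\sigma^*\) in \(\Par(\GrdH^{(0)},\GrdH^{(1)})\).
\end{definition}

The partial map \((\sigma,\tau,x)\mapsto(\sigma\tau)(x)\) is a composite of continuous partial maps, and \((\sigma\tau)^*=\tau^*\sigma^*\). So \(\Bis(\GrdH)\) is a convergence inverse semigroup by Lemma~\ref{lem:exp}. If \(\GrdH\) is étale, its elements are the usual open bisections.

We say that an action of an inverse semigroup or groupoid on~\(\GrdH^{(1)}\) \emph{commutes with right translations} if, for composable \(h,k\in\GrdH^{(1)}\), the element \(a\cdot(hk)\) exists exactly when \(a\cdot h\) does, and then \(\src(a\cdot h)=\src(h)\) and \(a\cdot(hk)=(a\cdot h)k\).

\begin{lemma}
\label{lem:hom_Bis}
Continuous homomorphisms \(\pi\colon S\to\Bis(\GrdH)\) correspond bijectively to continuous actions of~\(S\) on~\(\GrdH^{(1)}\) that commute with right translations, by
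\[
s\cdot h=\pi(s)(\rg(h))\,h,\qquad \pi(s)(x)=s\cdot1_x.
\]
\end{lemma}

\begin{proof}
Since \(\pi(s)^*=\pi(s^*)\), Lemma~\ref{lem:exp} shows that a homomorphism~\(\pi\) is continuous if and only if the partial map \((s,x)\mapsto\pi(s)(x)\) is. Then the first formula defines an action of the required kind. Conversely, given such an action, the second formula defines continuous partial sections of~\(\src\). With \(y\defeq\rg(t\cdot1_x)\), we have \(st\cdot1_x=(s\cdot1_y)(t\cdot1_x)\). Hence \(\pi\) is multiplicative, and \(\rg\circ\pi(s^*)\) is inverse to \(\rg\circ\pi(s)\). So \(\pi\) is a continuous homomorphism to \(\Bis(\GrdH)\). The two formulas are inverse to each other.
\end{proof}

\begin{definition}[compare \cite{BuneciStachura,BEM}]
An \emph{algebraic morphism} \(\alpha\colon\Grd\Zak\GrdH\) of convergence groupoids is a continuous action of~\(\Grd\) on~\(\GrdH^{(1)}\) that commutes with right translations.
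\end{definition}

Such a morphism turns a continuous action of~\(\GrdH\) on~\(X\) into one of~\(\Grd\), by \(g\cdot x\defeq(g\cdot1_{\varrho(x)})\cdot x\). Taking for~\(X\) the arrow space of a third groupoid defines the composition of algebraic morphisms, and we get a category as in the topological case. If \(\varrho\) is the anchor map of~\(\alpha\), then \(\sigma\cdot h\defeq\sigma(\varrho(h))\cdot h\) is a continuous action of \(\Bis(\Grd)\) on~\(\GrdH^{(1)}\) that commutes with right translations. Lemma~\ref{lem:hom_Bis} turns it into a continuous homomorphism \(\Bis(\alpha)\colon\Bis(\Grd)\to\Bis(\GrdH)\). These formulas show that \(\Bis\) is a functor.

\begin{theorem}
\label{the:adjoint}
For a convergence inverse semigroup~\(S\) and a convergence groupoid~\(\Grd\), algebraic morphisms \(\Gr(S)\Zak\Grd\) are in natural bijection with continuous homomorphisms \(S\to\Bis(\Grd)\). That is, \(\Gr\) is left adjoint to~\(\Bis\).
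\end{theorem}

\begin{proof}
Theorem~\ref{the:actions} matches the continuous actions of \(S\) and \(\Gr(S)\) on~\(\Grd^{(1)}\). The anchor map~\(\chi\) is invariant under right translations if and only if the domains of all \(s\in S\) are. So by~\eqref{eq:germ_action}, one action commutes with right translations if and only if the other does. Now Lemma~\ref{lem:hom_Bis} gives the bijection.

Let \(\beta\colon\Gr(S)\Zak\Grd\) correspond to~\(\pi\), and let \(\alpha\colon\Grd\Zak\GrdH\) have anchor map~\(\varrho\). The action of~\(S\) on~\(\GrdH^{(1)}\) associated to \(\alpha\circ\beta\) is
\(s\cdot h=(s\cdot1_{\varrho(h)})\cdot h=\pi(s)(\varrho(h))\cdot h\).
This is the action associated to \(\Bis(\alpha)\circ\pi\), so the bijection is natural.
\end{proof}

\section{Topological groupoid models}
\label{sec:models}

From now on, \(S\) is a topological inverse semigroup. If we only care about actions on topological spaces, can we replace \(\Gr(S)\) by a topological groupoid? We borrow a term from~\cite{Meyer:models} for this.

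\begin{definition}
Let \(\mathcal C\) be a category with a forgetful functor to~\(\Top\). A \emph{topological groupoid model} for~\(\mathcal C\) is a topological groupoid~\(\GrdH\) with an isomorphism \(\mathcal C\cong\Top^\GrdH\) that preserves the underlying spaces and maps.
\end{definition}

The category \(\Top^\GrdH\) has the terminal object~\(\GrdH^{(0)}\). So \(\Top^S\) can only have a model if it has a terminal object~\(B\), and then \(\Top^S\cong\Top^S/B\). We therefore fix an arbitrary continuous action of~\(S\) on a topological space~\(B\) and study \(\Top^S/B\).

\subsection{The canonical topology on germs}

Let \(G\) be the set of arrows of \(S\ltimes B\) and let \(G_b\defeq\src^{-1}(b)\). These are \(S\)-sets over~\(B\), with \(\varrho=\rg\) and \(s\cdot[t,b]=[st,b]\). A topology on an \(S\)-set over~\(B\) is called \emph{admissible} if it makes \(\varrho\) and the action continuous.

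\begin{lemma}
\label{lem:initial}
Let \(X\) be an \(S\)-set over~\(B\). Let \(Y_j\) be topological spaces with continuous partial maps \(S\times Y_j\pto Y_j\), and let \(f_j\colon X\to Y_j\) satisfy \(f_j(s\cdot x)=s\cdot f_j(x)\) whenever \(s\cdot x\) exists. The topology generated by \(\varrho\) and the maps~\(f_j\) is admissible.
\end{lemma}

\begin{proof}
The set~\(D_X\) is open because \(\varrho\) is continuous. The action is continuous because its composites with \(\varrho\) and all~\(f_j\) are.
\end{proof}

In particular, suprema of admissible topologies are admissible. We give~\(G_b\) the finest admissible topology. We give~\(G\) the finest admissible topology for which the unit map \(B\to G\) is continuous, and call it the \emph{canonical topology}. We do not assume that \(G_b\) is a subspace of~\(G\). Lemma~\ref{lem:initial} has the following consequences for an object~\(X\) of \(\Top^S/B\):
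\begin{enumerate}
\item[(a)] for \(x\in X\), the map \(G_{\varrho(x)}\to X\), \(g\mapsto g\cdot x\), is continuous;
\item[(b)] for a continuous section \(j\colon B\to X\) of~\(\varrho\), the map \(G\to X\), \(g\mapsto g\cdot j(\src(g))\), is continuous.
\end{enumerate}
It also shows that \(\src\colon G\to B\) is continuous: use the projection \(S\times B\to B\) as the partial map. The map \(q\colon D_B\to G\) is continuous because \(q(s,b)=s\cdot1_b\).

\begin{definition}
The \emph{hull} of a subset \(P\subseteq S\) is
\[
\hull P\defeq\{g\in G: g\in P\cdot U\text{ for each neighbourhood \(U\) of \(1_{\src(g)}\) in }G_{\src(g)}\}.
\]
\end{definition}

\begin{lemma}
\label{lem:hull}
Let \(X\) be an object of \(\Top^S/B\). Assume that for each \(x\in X\) and each open \(W\ni x\) there are \(P\subseteq S\) and an open \(W'\ni x\) such that \(P\cdot W'\subseteq W\) and \(\hull P\) is a neighbourhood of~\(1_{\varrho(x)}\) in~\(G\). Then the action map \(G\times_{\src,\varrho}X\to X\) is continuous.
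\end{lemma}

\begin{proof}
Let \(x'\in W'\) and \(g\in\hull P\) with \(\src(g)=\varrho(x')\). By~(a), the set \(U\defeq\{u\in G_{\src(g)}:u\cdot x'\in W'\}\) is a neighbourhood of the unit. So \(g\in P\cdot U\) and \(g\cdot x'\in P\cdot W'\subseteq W\). Thus the action map is continuous at \((1_{\varrho(x)},x)\). For \((g',x')\) near a general point \(([s,\varrho(x)],x)\), we have
\(g'\cdot x'=s\cdot\bigl((s^*\cdot g')\cdot x'\bigr)\).
The partial map \(g'\mapsto s^*\cdot g'\) is continuous and sends \([s,\varrho(x)]\) to~\(1_{\varrho(x)}\). This gives continuity everywhere.
\end{proof}

\subsection{A finiteness criterion}

Applying the continuity of an action repeatedly produces the following kind of data.

\begin{definition}
\label{def:tree}
A \emph{tree} at \(b\in B\) consists of a set~\(T\) of finite words in~\(S\) containing the empty word, open neighbourhoods \(A_w\subseteq G_b\) of~\(1_b\) for \(w\in T\), and open sets \(N_v\subseteq S\) for non-empty \(v\in T\), subject to two conditions. Here \((w,s)\) denotes the word~\(w\) with the letter~\(s\) appended.
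\begin{enumerate}
\item The word \((w,s)\) belongs to~\(T\) if and only if \(w\in T\), \(s\cdot b\) exists and \([s,b]\in A_w\).
\item If \(v=(w,s)\in T\), then \(s\in N_v\) and \(N_v\cdot A_v\subseteq A_w\).
\end{enumerate}
For \(w=(s_1,\dotsc,s_n)\in T\) and \(K\subseteq T\), we put
\[
P_w\defeq N_{(s_1)}N_{(s_1,s_2)}\dotsm N_{(s_1,\dotsc,s_n)},\qquad P_\emptyset\defeq\{1\},\qquad P_K\defeq\bigcup_{w\in K}P_w.
\]
\end{definition}

Similar products of neighbourhoods occur in the bamboo-shoot topology on inductive limits of groups~\cite{HSTH}. Condition~(3) below, and the use of a test space built around a convergent net, are inspired by the description of product-stable quotient maps by Day and Kelly~\cite{DayKelly}.

\begin{theorem}
\label{the:criterion}
For any continuous action of a topological inverse semigroup~\(S\) on a topological space~\(B\), the following are equivalent:
\begin{enumerate}
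\item \(\Top^S/B\) has a topological groupoid model;
\item the action map \(G\times_{\src,\varrho}X\to X\) is continuous for all objects~\(X\) of \(\Top^S/B\);
\item for each \(b\in B\) and each tree~\(T\) at~\(b\), there is a finite subset \(K\subseteq T\) such that \(\hull{P_K}\) is a neighbourhood of~\(1_b\) in~\(G\);
\item \(G\) with its canonical topology is a topological groupoid, and \eqref{eq:germ_action} makes it a model for \(\Top^S/B\).
\end{enumerate}
\end{theorem}

\begin{proof}
It is trivial that (4) implies~(1).

\emph{(1) implies (2).} Let \(\GrdH\) be a model. Comparing terminal objects, we may identify \(\GrdH^{(0)}=B\), and then all anchor maps are the maps~\(\varrho\). Left translations make~\(\GrdH^{(1)}\) an object of \(\Top^S/B\), and the unit map~\(j\) of~\(\GrdH\) is a continuous section. So
\[
\pi\colon G\to\GrdH^{(1)},\qquad [s,b]\mapsto s\cdot j(b),
\]
is continuous by~(b). Let \(x\in X\) and \(b\defeq\varrho(x)\), and let \(\GrdH_b\subseteq\GrdH^{(1)}\) be the source fibre. Its inclusion map and the map \(\GrdH_b\to X\), \(h\mapsto h\cdot x\), are continuous and \(\GrdH\)-equivariant, hence \(S\)-equivariant. Therefore \(\pi[s,b]\in\GrdH_b\) and \(\pi[s,b]\cdot x=s\cdot x\). So the action map of~\(G\) is the continuous map \((g,x)\mapsto\pi(g)\cdot x\).

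\emph{(2) implies (4).} The source, range and unit maps of~\(G\) are continuous. The multiplication is the action map for \(X=G\). Transport the canonical topology by the inversion. For the new topology, the range and unit maps are still continuous. So is the action of~\(S\), because
\[
(s,g)\mapsto(s\cdot g^{-1})^{-1}=g\,[s^*,s\cdot\src(g)]
\]
is continuous for the canonical topology. Thus the new topology is coarser than the canonical one, which means that the inversion is continuous. By~(2), objects of \(\Top^S/B\) give continuous actions of~\(G\). The converse holds because \(q\) is continuous.

\emph{(3) implies (2).} Let \(x\in X\), \(b\defeq\varrho(x)\), and let \(W\ni x\) be open. We recursively construct a tree at~\(b\) together with open neighbourhoods~\(W_w\) of~\(x\), starting with \(W_\emptyset\defeq W\). Given~\(W_w\), let \(A_w\defeq\{g\in G_b:g\cdot x\in W_w\}\), which is open by~(a). If \([s,b]\in A_w\) and \(v=(w,s)\), then \(s\cdot x\in W_w\). So we may choose open sets \(N_v\ni s\) and \(W_v\ni x\) with \(N_v\cdot W_v\subseteq W_w\). This defines a tree with \(P_w\cdot W_w\subseteq W\) for all~\(w\). If \(K\) is as in~(3), then \(P\defeq P_K\) and \(W'\defeq\bigcap_{w\in K}W_w\) satisfy the assumption of Lemma~\ref{lem:hull}.

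\emph{(2) implies (3).} Given a tree~\(T\) at~\(b\), we construct a test object~\(X\). Let \(I\) be the set of triples \(i=(K_i,b_i,U_i)\), where \(K_i\subseteq T\) is finite, \(b_i\in B\), and \(U_i\) is an open neighbourhood of the unit in~\(G_{b_i}\). Let \(X_i\) be a copy of~\(G_{b_i}\), with unit~\(x_i\), and view~\(U_i\) as a subset of it. Let \(X_\infty\) be a copy of the set~\(G_b\), with unit~\(x_\infty\). Then
\[
X\defeq X_\infty\sqcup\bigsqcup_{i\in I}X_i
\]
is an \(S\)-set over~\(B\).

If \(w\) is an initial segment of \(w'\in T\), let \(P_{w,w'}\) be the product that remains when the factors of~\(P_w\) are deleted from the beginning of~\(P_{w'}\); thus \(P_{w,w}=\{1\}\). For \(w\in T\), define \(W_w\subseteq X\) by
\[
W_w\cap X_\infty\defeq A_w,\qquad
W_w\cap X_i\defeq\bigcup\{P_{w,w'}\cdot U_i: w'\in K_i\text{ begins with }w\}.
\]
The set \(W_w\cap X_i\) is open in~\(X_i\) because \(S\) acts on~\(X_i\) by partial homeomorphisms. By construction,
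\begin{equation}
\label{eq:test}
N_{(w,s)}\cdot W_{(w,s)}\subseteq W_w,\qquad
x_i\in W_w\text{ if }w\in K_i,\qquad
W_\emptyset\cap X_i=P_{K_i}\cdot U_i.
\end{equation}
We give~\(X\) the topology generated by the sets \(\varrho^{-1}(O)\) for open \(O\subseteq B\), the open subsets of the spaces~\(X_i\) for \(i\in I\), and the sets \(t\cdot W_w\) for \(t\in S\), \(w\in T\).

We claim that this topology is admissible. Each~\(X_i\) with \(i\in I\) is an open invariant subspace with its original topology. So we only have to check continuity at points \((s,x)\) with \(x=u\cdot x_\infty\), \(u\in S\), and only for neighbourhoods of \(s\cdot x\) of the form \(t\cdot W_w\). In this situation, \([t^*su,b]\in A_w\), so that \(v\defeq(w,t^*su)\in T\). The conditions
\[
t^*s'u\in N_v,\qquad x'\in u\cdot W_v,\qquad t^*s'\cdot\varrho(x')\text{ exists}
\]
define an open set of pairs \((s',x')\) that contains \((s,x)\). They imply \(t^*s'\cdot x'\in N_v\cdot W_v\subseteq W_w\) and hence \(s'\cdot x'\in t\cdot W_w\). This proves the claim.

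Next we claim that for each neighbourhood~\(W'\) of~\(x_\infty\) there are a finite set \(K\subseteq T\) and an open set \(O\ni b\) such that \(x_i\in W'\) whenever \(K_i\supseteq K\) and \(b_i\in O\). It suffices to check this for generating open sets, and it is clear for \(\varrho^{-1}(O)\). If \(x_\infty\in t\cdot W_w\), then \(v\defeq(w,t^*)\in T\). If \(v\in K_i\) and \(t^*\cdot b_i\) exists, then \(t^*\cdot x_i\in N_v\cdot W_v\subseteq W_w\), so that \(x_i\in t\cdot W_w\), as required.

By~(2), there are neighbourhoods \(V\) of~\(1_b\) in~\(G\) and \(W'\) of~\(x_\infty\) with \(V\cdot W'\subseteq W_\emptyset\). Choose \(K\) and~\(O\) for~\(W'\) as above. Let \(g\in V\cap\src^{-1}(O)\), let \(U\) be an open neighbourhood of the unit in~\(G_{\src(g)}\), and put \(i\defeq(K,\src(g),U)\). Then \(g\cdot x_i\in W_\emptyset\cap X_i\), which means \(g\in P_K\cdot U\) by~\eqref{eq:test}. Hence \(V\cap\src^{-1}(O)\subseteq\hull{P_K}\).
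\end{proof}

\begin{corollary}
\label{cor:criterion}
The category \(\Top^S\) has a topological groupoid model if and only if it has a terminal object~\(B\) and \(B\) satisfies condition~\textup{(3)} of Theorem~\ref{the:criterion}.\qed
\end{corollary}

A terminal object may fail to exist (Example~\ref{exa:rationals}), and we do not know an intrinsic criterion for its existence that covers all~\(S\). If \(S\) is locally quasi-compact, then so is its retract~\(E\), and \(B=\hat E\) is terminal by Lemma~\ref{lem:lc_hatE}. In this case, we may also dispense with trees.

\begin{proposition}
\label{pro:lc}
Let \(S\) be locally quasi-compact. Then \(G\) and~\(G_b\) carry the quotient topologies from \(D_B\) and \(\{s\in S:s\cdot b\text{ exists}\}\), respectively. The category \(\Top^S/B\) has a topological groupoid model if and only if the following holds: for each \(b\in B\) and each neighbourhood~\(A\) of~\(1_b\) in~\(G_b\), there is a quasi-compact set \(C\subseteq S\) such that \([c,b]\) exists and lies in~\(A\) for all \(c\in C\), and \(\hull C\) is a neighbourhood of~\(1_b\) in~\(G\).
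\end{proposition}

\begin{proof}
Quotient maps in~\(\Top\) are preserved by products with locally quasi-compact spaces~\cite{DayKelly} and by restriction over open subsets. So the quotient topologies are admissible. They are the finest ones that make~\(q\) continuous, and they make the unit map continuous. This gives the first assertion.

Assume that there is a model. Construct a tree with \(A_\emptyset\subseteq A\) as follows. For \(v=(w,s)\) with \([s,b]\in A_w\), choose a quasi-compact neighbourhood~\(C_v\) of~\(s\) and an open \(A_v\ni1_b\) such that \(c\cdot a\) exists and lies in~\(A_w\) for all \(c\in C_v\), \(a\in A_v\). Let \(N_v\) be the interior of~\(C_v\). Take \(K\) as in Theorem~\ref{the:criterion}. Replacing each~\(N_v\) by~\(C_v\) in the definition of~\(P_K\) gives a suitable set \(C\supseteq P_K\).

Conversely, let \(X\) be an object of \(\Top^S/B\) and let \(W\) be an open neighbourhood of \(x\in X\). Choose \(C\) for \(A\defeq\{g\in G_{\varrho(x)}:g\cdot x\in W\}\). Since \(C\) is quasi-compact, \(C\cdot W'\subseteq W\) for some open \(W'\ni x\). Now apply Lemma~\ref{lem:hull} and Theorem~\ref{the:criterion}.
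\end{proof}

\section{Soft inverse semigroups}
\label{sec:soft}

We are going to express the criterion in terms of~\(S\) alone. For \(h\in E\), let \(\up h\defeq\{e\in E:e\ge h\}\). We write \(h\ll e\) if \(\up h\) is a neighbourhood of~\(e\) in~\(E\).

\begin{definition}
The semilattice~\(E\) is \emph{approximable} if each neighbourhood of each \(e\in E\) contains some \(h\ll e\).
\end{definition}

Discrete semilattices and chains with the order topology are approximable. So is any semilattice whose points have neighbourhood bases of compact Hausdorff subsemilattices, because these have least elements. The arguments in the next lemma are familiar from domain theory~\cite{Domains}.

\begin{lemma}
\label{lem:approx}
Let \(E\) be approximable.
\begin{enumerate}
\item If \(h\ll e\), then \(h\ll k\ll e\) for some \(k\in E\).
\item If \(0\neq h\ll e\), then there is a character~\(\varphi\) with \(e\in\varphi\subseteq\up h\).
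\item The space~\(\hat E\) is topological, with the sets \(U_e\defeq\{\varphi:e\in\varphi\}\) as a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), choose \(k\ll e\) in the interior of~\(\up h\). For~(2), let \(e_0\defeq e\), choose \(h\ll e_{n+1}\ll e_n\), and put \(\varphi\defeq\bigcup_n\up e_n\). Only its openness needs an argument. If \(f\ge e_n\) and \(f'\) is near~\(f\), then \(f'e_n\) is near~\(e_n\), so that \(f'\ge f'e_n\ge e_{n+1}\).

The sets~\(U_e\) are open in~\(\hat E\) and satisfy \(U_e\cap U_f=U_{ef}\). If \(e\in\varphi\), there is \(h\in\varphi\) with \(h\ll e\), and \(f\in\psi\) for all \((f,\psi)\in\up h\times U_h\). Now (3) follows as in the proof of Lemma~\ref{lem:lc_hatE}.
\end{proof}

\begin{definition}
A topological inverse semigroup~\(S\) is \emph{soft} if, for each neighbourhood~\(N\) of~\(1\) and all idempotents \(h\ll e\), the set \(\{s\in S:sh\in\cl{Nh}\}\) is a neighbourhood of~\(e\) in~\(S\).
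\end{definition}

The name alludes to the extension property of soft sheaves. For \(s\in S\), a neighbourhood~\(N\) of~\(1\) and an open set \(O\subseteq\hat E\), define a set of germs by
\[
V(N,s,O)\defeq\{[t,\psi]:\psi\in O\text{ and }th\in\cl{Nsh}\text{ for some }h\in\psi\}.
\]
The condition \(th\in\cl{Nsh}\) is preserved when \(h\) is decreased, because right multiplication is continuous. So membership in \(V(N,s,O)\) does not depend on the representative~\(t\).

\begin{theorem}
\label{the:soft}
Let \(S\) be a topological inverse semigroup with approximable idempotent semilattice. Then \(\Top^S\) has a topological groupoid model if and only if \(S\) is soft. In that case, a model is the groupoid of germs on~\(\hat E\) with the topology in which the sets \(V(N,s,O)\) with \(\varphi\in O\) form a neighbourhood basis at~\([s,\varphi]\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:approx} and Theorem~\ref{the:terminal}, \(\hat E\) is terminal in~\(\Top^S\). We use Section~\ref{sec:models} with \(B=\hat E\).

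\emph{Necessity.} If a character~\(\varphi\) is contained in~\(\up f\), then
\[
\lambda_f\colon G_\varphi\to S,\qquad[s,\varphi]\mapsto sf,
\]
is well-defined and satisfies \(\lambda_f(t\cdot g)=t\lambda_f(g)\). So it is continuous by Lemma~\ref{lem:initial}.

Assume that there is a model. Let \(N\ni1\) be open and let \(h\ll e\). We may assume \(h\neq0\). Choose \(k\) with \(h\ll k\ll e\) and a character~\(\psi\) with \(e\in\psi\subseteq\up k\). Then choose \(f\in N\cap\psi\) with \(f\ll1\) and a character \(\varphi\subseteq\up f\). Since \(\varphi\subseteq\psi\), each neighbourhood of~\(\varphi\) contains~\(\psi\).

We construct a tree at~\(\varphi\) with \(A_w=\lambda_f^{-1}(M_w)\) for open neighbourhoods~\(M_w\) of~\(f\) in~\(S\). Let \(M_\emptyset\defeq N\). If \(v=(w,s)\) with \([s,\varphi]\in A_w\), then \(sf\in M_w\), and we choose open sets \(N_v\ni s\) and \(M_v\ni f\) with \(N_vM_v\subseteq M_w\). Then \(P_wf\subseteq N\) for all~\(w\). Theorem~\ref{the:criterion} gives a set \(P\subseteq S\) with \(Pf\subseteq N\) and an open set \(V\subseteq G\) with \(1_\varphi\in V\subseteq\hull P\). Since the unit map is continuous, \(V\) also contains \(1_\psi=[e,\psi]\). Hence
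\[
Q\defeq\{s\in S:s^*s\in\psi,\ [s,\psi]\in V\}
\]
is a neighbourhood of~\(e\). We show that \(sh\in\cl{Nh}\) for all \(s\in Q\).

Let \(M\) be an open neighbourhood of~\(k\) in~\(S\), so small that \(mm^*\ge h\) for all \(m\in M\). The set of all \(u\in G_\psi\) with \(\lambda_k(u)\in M\) and \(f\in\rg(u)\) is a neighbourhood of~\(1_\psi\). So \([s,\psi]=p\cdot u\) for such a germ~\(u\) and some \(p\in P\). Since \(f\cdot u=u\), we get \([s,\psi]=n\cdot u\) with \(n\defeq pf\in N\). Applying~\(\lambda_k\) gives \(sk=nm\) with \(m\in M\). Hence
\[
skm^*h=nmm^*h=nh\in Nh.
\]
As \(M\) shrinks, the left hand side converges to \(skk^*h=sh\). Thus \(S\) is soft.

\emph{Sufficiency.} Let \(S\) be soft. We proceed in three steps.

First we construct the topology~\(\tau\) in the statement. Call \(V(N,s,O)\) \emph{basic at} \([s,\varphi]\) if \(\varphi\in O\). These sets contain \([s,\varphi]\) and form a filter basis. The filter does not depend on the representative~\(s\), because \(se=s'e\) implies \(V(N,s,O\cap U_e)=V(N,s',O\cap U_e)\). Choose a neighbourhood~\(N'\) of~\(1\) with \(N'N'\subseteq N\). If \([t,\psi]\in V(N',s,O)\), say \(th\in\cl{N'sh}\) with \(h\in\psi\), then \(\cl{N'th'}\subseteq\cl{Nsh'}\) for all \(h'\le h\). Hence
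\[
V(N',t,O\cap U_h)\subseteq V(N,s,O).
\]
So \(V(N,s,O)\) contains a basic set at each point of \(V(N',s,O)\). Therefore the basic sets are neighbourhood bases for a topology~\(\tau\). The source and unit maps are clearly \(\tau\)-continuous.

Secondly, we show that the action map \((G,\tau)\times_{\src,\chi}X\to X\) is continuous for each object~\(X\) of~\(\Top^S\). Let \(W\) be an open neighbourhood of \(s\cdot x\). Choose open sets \(N\ni1\) and \(W'\ni s\cdot x\) with \(N\cdot W'\subseteq W\). Let \(s\cdot x'\in W'\), \(\psi\defeq\chi(x')\) and \([t,\psi]\in V(N,s,\hat E)\), say \(th\in\cl{Nsh}\) with \(h\in\psi\). It suffices to prove that \(y\defeq t\cdot x'\) lies in~\(W\). The set
\[
\{a\in S:sa^*\cdot y\text{ exists and lies in }W'\}
\]
is open. It contains~\(th\) because \(s(th)^*\cdot y=s\cdot x'\). So it contains \(nsh\) for some \(n\in N\). Now \(s(nsh)^*=(shs^*)n^*\), and \(shs^*\) is idempotent. Hence \(n^*\cdot y\) exists and lies in~\(W'\), and \(y=n\cdot(n^*\cdot y)\in W\). For \(X=\hat E\), this step shows that the range map is \(\tau\)-continuous.

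Thirdly, we show that \(S\) acts continuously on \((G,\tau)\). This is where softness enters. We claim that for \(a\in S\), \(\varphi\in U_{a^*a}\) and a neighbourhood~\(N\) of~\(1\), there are a neighbourhood~\(Q\) of~\(a\) and \(h\in\varphi\) with
\begin{equation}
\label{eq:soft}
Qh\subseteq\cl{Nah}.
\end{equation}
Choose \(k\in a\cdot\varphi\) with \(k\ll aa^*\) and put \(h\defeq a^*ka\in\varphi\), so that \(ka=ah\). If \(a'\) is near~\(a\), then \(a'a^*\) is near \(aa^*\), so that \(a'a^*k\in\cl{Nk}\). Multiplying by~\(a\) on the right gives \(a'h\in\cl{Nah}\), as claimed.

Now let \(V(N,ts,O)\) be basic at \(t\cdot[s,\varphi]\). Choose \(Q\) and~\(h\) as in~\eqref{eq:soft} for \(a=ts\), and neighbourhoods \(M\) of~\(t\) and \(N'\) of~\(1\) with \(MN's\subseteq Q\). Let \(t'\in M\) and \([u,\psi]\in V(N',s,O\cap U_h)\). Then \(uh'\in\cl{N'sh'}\) for some \(h'\in\psi\) with \(h'\le h\). Hence \(t'uh'\in\cl{Qh'}\subseteq\cl{Ntsh'}\). So \(t'\cdot[u,\psi]\) lies in \(V(N,ts,O)\) if it exists. Thus \(\tau\) is admissible.

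It follows that the canonical topology is finer than~\(\tau\). Apply the second step to \(X=G\) with the canonical topology. It shows that the identity map \(g\mapsto g\cdot1_{\src(g)}\) is continuous from~\(\tau\) to the canonical topology. So both topologies agree, and the second step is condition~(2) of Theorem~\ref{the:criterion}.
\end{proof}

The proof of Theorem~\ref{the:adjoint} applies to this model without change. So its algebraic morphisms to any topological groupoid~\(\GrdH\) correspond naturally to continuous homomorphisms \(S\to\Bis(\GrdH)\).

\begin{corollary}
\label{cor:lch}
Let \(S\) be locally compact Hausdorff with approximable~\(E\). Then the following are equivalent:
\begin{enumerate}
\item \(\Top^S\) has a topological groupoid model;
\item \(\{s\in S:sh\in Nh\}\) is a neighbourhood of~\(e\) for all \(h\ll e\) and all neighbourhoods~\(N\) of~\(1\);
\item \(\Gr(S)\) is a topological groupoid.
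\end{enumerate}
\end{corollary}

\begin{proof}
We may restrict attention to compact~\(N\). Then all sets \(Nsh\) are closed, so (1) and~(2) are equivalent by Theorem~\ref{the:soft}. Assume that they hold. We have \(V(N,s,O)=q\bigl((Ns\times O)\cap D_{\hat E}\bigr)\), and the sets \((Ns\times O)\cap D_{\hat E}\) with \(\varphi\in O\) generate a filter that converges to \((s,\varphi)\). So \(q\) is final for the topology of the model, which gives~(3). Finally, (3) implies~(1) by Theorem~\ref{the:actions}.
\end{proof}

If \(E\) is discrete, then \(h\ll e\) means \(h\le e\). So \(S\) is soft if and only if \(\cl{Ne}\) is a neighbourhood of~\(e\) for all \(e\in E\) and all neighbourhoods~\(N\) of~\(1\). In particular, discrete inverse semigroups are soft.

\begin{example}
\label{exa:circle}
Let \(S=\mathbb T\sqcup\{0,1\}\) be the circle group with an isolated zero and an isolated new unit, and let \(e\) be the identity element of~\(\mathbb T\). A continuous action of~\(S\) on~\(X\) is an open subset of~\(X\) with a continuous circle action. Taking \(N=\{1\}\), we see that \(S\) is not soft. So \(\Top^S\) has no topological groupoid model, and Theorem~\ref{the:actions} becomes false if we insist on topological groupoids.
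\end{example}

\begin{example}
Let \(S=\mathbb Q\sqcup\mathbb R\sqcup\{0\}\) be the topological sum, where the additive group~\(\mathbb Q\) is the group of units, and the product of elements of \(\mathbb Q\) and~\(\mathbb R\) is their sum in~\(\mathbb R\). Then \(E=\{0,e,1\}\), where \(e\) is the neutral element of~\(\mathbb R\). Since \(\mathbb Q\) is dense in~\(\mathbb R\), \(S\) is soft and has a model. But \(\Gr(S)\) is not topological. Indeed, let \(\varphi=\{1\}\) and \(\psi=\{e,1\}\). The germs at~\(\psi\) of small irrational numbers converge to~\(1_\psi\), and the constant sequence~\(1_\psi\) converges to~\(1_\varphi\). These germs do not converge to~\(1_\varphi\), because each filter that does so contains the set of germs of elements of~\(\mathbb Q\).
\end{example}

\begin{example}
For a locally compact Hausdorff group~\(\Gamma\), let \(S\) consist of an isolated zero and the pairs \((L,g)\) with \(L\subseteq\Gamma\) compact and \(1,g\in L\). Put \((L,g)(L',g')\defeq(L\cup gL',gg')\), and use the Vietoris topology on compact sets. For discrete~\(\Gamma\), this is Exel's semigroup for partial actions~\cite{Exel:partial}, with a zero added. We have \((C,1)\ll(L,1)\) if and only if \(C\) is a neighbourhood of~\(L\), so \(E\) is approximable. In that case, any \((L',g)\) near \((L,1)\) satisfies \(L'\subseteq gC\), so that
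\[
(L',g)(C,1)=(gC,g)=(\{1,g\},g)(C,1).
\]
Here \((\{1,g\},g)\) is near the unit. So \(\Gr(S)\) is topological by Corollary~\ref{cor:lch}.
\end{example}

\begin{example}
Let \(S\) consist of all partial homeomorphisms of~\(\mathbb R\). Its topology is generated by the sets of those~\(s\) that are defined on a given compact set and map it into a given open set, and by their images under the involution. Idempotents are open subsets, and \(h\ll e\) means \(h\subseteq C\subseteq e\) for a finite union~\(C\) of disjoint compact intervals. Thus \(E\) is approximable. If \(s\) is near~\(e\), then \(s|_C\) is increasing and uniformly close to the identity. Extend it affinely over the gaps of~\(C\) and by translations over the two ends. This gives a homeomorphism~\(n\) of~\(\mathbb R\), uniformly close to the identity, with \(sh=nh\). So \(S\) is soft and has a topological groupoid model.
\end{example}

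Finally, we show that each implication in Theorem~\ref{the:soft} needs the assumption on~\(E\).

\begin{example}
\label{exa:rationals}
Any topological semilattice is soft because \(sh=h\in Nh\) for \(s\in\up h\). Let \(S\) be the semilattice of finite subsets of~\(\mathbb Q\) under union, with the Vietoris topology and an isolated zero. A continuous action of~\(S\) on~\(X\) is the same as an open subset of \(\mathbb Q\times X\), namely, the set of \((y,x)\) for which \(\{y\}\cdot x\) exists. For a Hausdorff space~\(Y\), the functor of open subsets of \(Y\times X\) is representable on~\(\Top\) only if \(Y\) is locally compact (see \cite{DayKelly} and \cite[Section II-4]{Domains}). So \(\Top^S\) has no terminal object and hence no model.
\end{example}

\begin{example}
Let \(\mathcal M\) be the measure algebra of \([0,1]\), with intersection as product and the metric \(\mu(A\mathbin\triangle A')\). Let \(S\) consist of an isolated zero and all \((z,A)\in\mathbb T\times\mathcal M\) with \(z=1\) or \(A=\emptyset\). Each neighbourhood of the unit in~\(\mathcal M\) contains finitely many sets with empty intersection. So the only character is \(E\setminus\{0\}\), and \((z,A)\) acts like \((z,\emptyset)\) in each continuous action. Thus the group~\(\mathbb T\) is a model for~\(\Top^S\). But softness fails for \(h=e=(1,\emptyset)\) and \(N=\{(1,A):A\neq\emptyset\}\), because \(\cl{Nh}=\{h\}\).
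\end{example}

\end{document}
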